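\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\FF}{\mathbb F}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Single brackets over finite fields]{Single brackets in classical Lie algebras over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Single bracket, bracket width, Ore's conjecture, simple Lie algebra, finite field}

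\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother
\subjclass[2020]{Primary 17B45; Secondary 17B20, 17B50, 20G40}

\begin{abstract}
Let $G$ be an absolutely almost simple, simply connected algebraic group over a finite field, and suppose that its Lie algebra $\fg$ is simple modulo its center.
We show that each element of $\fg$ is a single bracket.
This establishes the analogue of Ore's conjecture for the classical simple Lie algebras over all finite fields, exceptional types and twisted forms included.
For noncentral elements, one factor can be taken from a fixed adjoint orbit.
The same conclusions hold for quasi-split groups over infinite fields, under a norm condition in type ${}^2A_{2n}$.
\end{abstract}

\maketitle

\section{Introduction}

Ore's conjecture, proved by Liebeck, O'Brien, Shalev, and Tiep \cite{LOST}, asserts that every element of a finite nonabelian simple group is a commutator.
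The parallel problem for a simple Lie algebra asks whether each of its elements is a single \emph{bracket} $[x,y]$.
Albert and Muckenhoupt \cite{AM} showed that a matrix of trace zero over any field is a bracket of two matrices.
Thompson \cite{Thompson} showed that, in size at least three, both matrices can be taken to have trace zero, and Stasinski \cite{Stasinski} extended this to principal ideal rings.
For the other root systems, Brown \cite{Brown} proved in 1963 that every element of a split classical simple Lie algebra is a bracket, provided that the ground field is large enough.
Hirschb\"uhl \cite{Hirschbuhl} later lowered the required size of the field.
Under a similar size restriction, Bandman, Gordeev, Kunyavski\u{\i}, and Plotkin \cite{BGKP} proved that the Engel polynomials take all noncentral values on Chevalley algebras.

Less is known outside the split case.
Bergman and Nahlus \cite{BN} showed that two brackets suffice in every finite-dimensional simple Lie algebra over an infinite field of characteristic other than $2$ and $3$.
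Akhiezer \cite{Akhiezer} showed that one bracket suffices in the compact and in many noncompact real simple Lie algebras.
Dubouloz, Kunyavski\u{\i}, and Regeta \cite{DKR} found infinite-dimensional simple Lie algebras in which one bracket does not suffice.
The non-split classical algebras are listed as an open case by Kanel-Belov, Kunyavski\u{\i}, and Plotkin \cite[\S2.1.1]{KKP}.
The survey \cite[Question~6.4 and the discussion after it]{GKP} records the answer for split algebras only over sufficiently large fields.
Here we settle the problem for the classical algebras over every finite field, whether split or not.

In what follows, $F$ is a field of characteristic $p\geqslant0$ and $G$ is an absolutely almost simple, simply connected algebraic group over $F$.
We write $\fg$ for its Lie algebra over $F$ and $\fz$ for the center of $\fg$, and we put
\begin{equation*}
	\fc(\fg)=\{[x,y]\colon x,y\in\fg\}.
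\end{equation*}
We call $G$ \emph{non-special} if $p\ne2$ when its type is $A_1$, $B_n$, $C_n$, or $F_4$, and $p\ne3$ when its type is $G_2$.
This is exactly the condition for $\fg/\fz$ to be simple \cite{Steinberg-61,Hogeweij}; see also \cite[\S2.3]{BGKP}.
As is usual in the modular theory, the resulting simple algebras are called \emph{classical}, even when the root system is exceptional.
Our results are the following two theorems.

\begin{theorem}\label{thm finite}
Let $F$ be a finite field and let $G$ be non-special.
Then
\begin{equation*}
	\fg=\fc(\fg).
\end{equation*}
Moreover, there is one element $x\in\fg$ such that every $z\in\fg\setminus\fz$ is conjugate under $G(F)$ to an element of $\bigcap_{k\geqslant1}(\ad x)^k(\fg)$.
\end{theorem}

\begin{theorem}\label{thm infinite}
Let $F$ be an infinite field and let $G$ be non-special and quasi-split.
If $G$ has type ${}^2A_{2n}$, assume that the norm map of the quadratic extension of $F$ splitting $G$ is surjective.
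Then both conclusions of Theorem~\ref{thm finite} hold.
\end{theorem}

In particular, every element of the simple algebra $\fg/\fz$ is a bracket.
Theorem~\ref{thm finite} covers the unitary algebras, the orthogonal algebras of both signs, the types ${}^3D_4$ and ${}^2E_6$, and small fields such as $\FF_2$ for $E_8$.
Its second assertion shows that each Engel polynomial $(\ad X)^k(Y)$ takes every noncentral value, with no hypothesis on the size of the field.
The split case of Theorem~\ref{thm infinite} follows already from \cite{Brown,Gordeev}; the theorem is included for its twisted cases.

If $p>3$, every form of a classical simple Lie algebra over a finite field is one of the algebras $\fg/\fz$ \cite[Chapter~IV]{Seligman}.
By the classification \cite{PS}, a finite simple Lie algebra of characteristic $p>3$ containing an element that is not a bracket would therefore be of Cartan or Melikyan type over its centroid.
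We do not treat these algebras (see \cite[Question~6.5]{GKP}), nor the non-classical simple algebras of characteristic $2$ and $3$.

\section{Proofs}

As in \cite{Brown}, we conjugate a given element until its Cartan component vanishes, and then invert the adjoint action of a regular element on the root spaces.
Over a small field a split Cartan subalgebra may contain no regular element, so we have to work with non-split tori.

Throughout this section, $G$ is non-special, $K$ is a separable closure of $F$, and $\Gamma=\operatorname{Gal}(K/F)$.
A subscript $K$ denotes extension of scalars, and elements fixed by $\Gamma$ are called \emph{rational}.
We use Galois descent in the following form: a finite-dimensional $K$-vector space with a continuous semilinear action of $\Gamma$, or of an open subgroup, has a basis of fixed vectors.
Consequently, an equivariant surjective linear map between such spaces is surjective on fixed vectors.

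Let $T$ be a maximal torus of $G$ defined over $F$, with Lie algebra $\ft$, root system $\Phi$, and Weyl group $W$.
Since $G$ is simply connected, $\ft_K=Q^\vee\otimes K$, where $Q^\vee$ is the coroot lattice.
Each $h_\alpha=\alpha^\vee\otimes1$ is nonzero, because $\alpha^\vee$ belongs to a basis of $Q^\vee$.
We fix Chevalley root vectors $e_\alpha$ spanning the root spaces $\fg_\alpha\subseteq\fg_K$, with corresponding root elements $u_\alpha(t)\in G(K)$.
We need the following standard formulas \cite[\S\S1--3]{Steinberg-Lectures}.
First, $[e_\alpha,e_{-\alpha}]=h_\alpha$.
Second, $[e_\alpha,e_\beta]=\pm e_{\alpha+\beta}$ if $\alpha+\beta\in\Phi$ and $\beta-\alpha\notin\Phi$.
Third,
\begin{equation}\label{eq root-element}
	\Ad u_\alpha(t)=1+t\ad e_\alpha+\sum_{k\geqslant2}t^kD_{\alpha,k},
\end{equation}
where $D_{\alpha,k}$ shifts weights by $k\alpha$.

The group $\Gamma$ acts on $\Phi$, with $\sigma\fg_\alpha=\fg_{\sigma\alpha}$ and $\sigma h_\alpha=h_{\sigma\alpha}$.
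Hence $\fg=\ft\oplus\fm$, where $\fm_K=\bigoplus_{\alpha\in\Phi}\fg_\alpha$.
For $y\in\fg_K$, we denote its components in $\ft_K$ and $\fg_\alpha$ by $\pi(y)$ and $y_\alpha$, respectively.
An element $x\in\ft_K$ is \emph{regular} if $\alpha(x)\ne0$ for all $\alpha\in\Phi$.

Our first lemma disposes of the central elements.

\begin{lemma}\label{lem center}
We have $\fz\subseteq\ft$.
If $G$ is quasi-split, then $\fz\subseteq\fc(\fg)$.
\end{lemma}

\begin{proof}
The center of $\fg_K$ is stable under $T$, so it is spanned by weight vectors.
No $e_\alpha$ is central, since $[e_\alpha,e_{-\alpha}]\ne0$.
Thus $\fz\subseteq\ft$.

If $G$ is quasi-split, choose $T$ inside a Borel subgroup defined over $F$.
Then $\Gamma$ permutes the corresponding set $\Delta$ of simple roots.
From each $\Gamma$-orbit in $\Delta$ choose a root $\alpha$, and choose a nonzero vector of $\fg_\alpha$ fixed by the stabilizer of $\alpha$.
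The sum $y$ of all the distinct $\Gamma$-translates of these vectors is rational, and $y_\alpha\ne0$ for every $\alpha\in\Delta$.
A difference of two simple roots is never a root, so $[y,e_{-\alpha}]$ is a nonzero multiple of $h_\alpha$ for $\alpha\in\Delta$.
Therefore $\ad y$ maps $\bigoplus_{\alpha\in\Delta}\fg_{-\alpha}$ onto $\ft_K$.
By descent, $\fz\subseteq\ft\subseteq[y,\fg]$.
\end{proof}

For a noncentral element, any chosen root component can be made nonzero by conjugation.

\begin{lemma}\label{lem corner}
Let $z\in\fg\setminus\fz$ and $\alpha\in\Phi$.
Then $(\Ad(g)z)_\alpha\ne0$ for some $g\in G(F)$.
\end{lemma}

\begin{proof}
Let $L$ be the extension of $\fg/\fz$ to an algebraic closure of $F$.
It is a simple Lie algebra, because $G$ is non-special.
Every $G$-submodule of $L$ is an ideal, so $L$ is an irreducible $G$-module.
Its highest weight is the highest root.

We claim that $L$ is irreducible under $G(F)$.
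If $F$ is infinite, this holds because $G(F)$ is Zariski dense in $G$ \cite[Corollary~18.3]{Borel}.
If $F=\FF_q$, we use Steinberg's restriction theorem: an irreducible $G$-module remains irreducible under $G(\FF_q)$ if the coefficients of its highest weight in the fundamental weights are all less than $q$ (see \cite[Theorem~43]{Steinberg-Lectures} or \cite[\S2.11]{Humphreys}).
The coefficients of the highest root are $0$ or $1$, except in types $A_1$ and $C_n$ (including $B_2=C_2$).
In those types one coefficient is $2$ and $q$ is odd.
So the theorem applies.

It follows that the $G(F)$-orbit of the image of $z$ spans $L$.
By Lemma~\ref{lem center}, the map $y\mapsto y_\alpha$ induces a nonzero linear map on $L$, and this map cannot vanish on the whole orbit.
\end{proof}

Fix a long root $\theta$, where all roots count as long in the simply laced case, and set
\begin{equation*}
	\Phi_i=\{\alpha\in\Phi\colon\langle\alpha,\theta^\vee\rangle=i\}.
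\end{equation*}
Then $\Phi_{\pm2}=\{\pm\theta\}$, and $\Phi_i$ is empty for $|i|>2$.
For $\beta\in\Phi_1$ put
\begin{equation*}
	\beta'=\theta-\beta=-s_\theta\beta.
\end{equation*}
The map $\beta\mapsto\beta'$ is an involution of $\Phi_1$ without fixed points, since $2\beta$ is not a root.
Let $\mathcal P$ be the set of pairs $\{\beta,\beta'\}$.
Write $\bar h$ for the class of $h\in\ft_K$ in $\bar\ft=\ft_K/Kh_\theta$.
The coroots of these pairs account for the whole of $\bar\ft$.

\begin{lemma}\label{lem span}
For $P=\{\beta,\beta'\}\in\mathcal P$ we have $\bar h_{\beta'}=-\bar h_\beta$.
The subspaces $\ell_P=K\bar h_\beta$, $P\in\mathcal P$, span $\bar\ft$.
\end{lemma}

\begin{proof}
The first assertion follows from $(\beta')^\vee=-s_\theta\beta^\vee\in-\beta^\vee+\mathbb Z\theta^\vee$.

Let $\Lambda$ be the subgroup of $Q^\vee$ generated by the coroots of the roots in $\Phi_1\cup\{\theta\}$.
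If $\gamma\in\Phi\setminus\Phi_0$, then $\gamma^\vee\in\Lambda$, so $s_\gamma$ preserves $\Lambda$.
If $\gamma\in\Phi_0$, then $s_\gamma$ fixes $\theta$ and permutes $\Phi_1$, so it also preserves $\Lambda$.
Thus $\Lambda$ is $W$-stable and contains the coroot of every long root.
These coroots are the short roots of the irreducible dual root system, and so they generate $Q^\vee$.
Hence $\Lambda=Q^\vee$, which gives the second assertion.
\end{proof}

From now until the end of Proposition~\ref{prop prescribed}, we assume that $\theta$ is fixed by $\Gamma$.
We grade $\fg_K$ by placing $\ft_K$ in degree $0$, and $\fg_\alpha$ in degree $i$ for $\alpha\in\Phi_i$.
Let $y_{[i]}$ denote the component of $y$ of degree $i$, and let $V$ be the subspace of degree $-1$.
The grading is $\Gamma$-stable.
So is the subgroup $U$ of $G(K)$ generated by the root elements belonging to $\Phi_1\cup\{\theta\}$.
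After ordering $\Phi_1$, each element of $U$ has a unique expression
\begin{equation}\label{eq u}
	u=u_\theta(s)\prod_{\beta\in\Phi_1}u_\beta(t_\beta),\qquad s,t_\beta\in K.
\end{equation}

Let $f$ be a nonzero rational vector in $\fg_{-\theta}$.
Let $e\in\fg_\theta$ be the unique vector with $[e,f]=h_\theta$; it is rational too.
For $\beta\in\Phi_1$, the sum $\theta+\beta$ is not a root.
Hence the Chevalley relations and the Jacobi identity give
\begin{equation}\label{eq ef}
	0\ne[e_\beta,f]\in\fg_{-\beta'},\qquad [e,[e_\beta,f]]=[e_\beta,h_\theta]=-e_\beta.
\end{equation}
For $v\in V$ and $P=\{\beta,\beta'\}\in\mathcal P$, define
\begin{equation*}
	\mu_P(v)=\overline{[[e,v_{-\beta'}],v_{-\beta}]}\in\ell_P,\qquad \mu(v)=\sum_{P\in\mathcal P}\mu_P(v).
\end{equation*}
Interchanging $\beta$ and $\beta'$ does not affect $\mu_P(v)$, because
\begin{equation*}
	[[e,a],b]-[[e,b],a]=[e,[a,b]]\in Kh_\theta\qquad(a,b\in V).
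\end{equation*}
We therefore have $\sigma\mu_P(v)=\mu_{\sigma P}(\sigma v)$ for $\sigma\in\Gamma$.
The map $\mu_P$ is bilinear in $(v_{-\beta},v_{-\beta'})$.
By \eqref{eq ef}, $\mu_P(v)$ spans $\ell_P$ whenever both of these components are nonzero.

The quadratic map $\mu$ describes the Cartan components of the conjugates of $f$ under $U$.

\begin{lemma}\label{lem shear}
Let $v\in V$ be rational and let $h\in\ft$ satisfy $\bar h=-\mu(v)$.
Then there exists $u\in U\cap G(F)$ such that
\begin{equation}\label{eq shear}
	(\Ad(u)f)_{[-1]}=v,\qquad \pi(\Ad(u)f)=h.
\end{equation}
\end{lemma}

\begin{proof}
Write $u$ as in \eqref{eq u} and expand $\Ad(u)f$ by \eqref{eq root-element}.
Its component of degree $-1$ is $\sum_\beta t_\beta[e_\beta,f]$.
By \eqref{eq ef}, the first equation in \eqref{eq shear} holds for exactly one choice of the $t_\beta$, namely the one with
\begin{equation*}
	t_\beta[e_\beta,f]=v_{-\beta'}\qquad(\beta\in\Phi_1).
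\end{equation*}

Make this choice.
The terms of weight zero in the expansion come from the ways of writing $\theta$ as a sum of roots in $\Phi_1\cup\{\theta\}$.
These are $\theta$ itself and the sums $\beta+\beta'$.
The former contributes $s[e_\theta,f]$.
A pair in which $\beta$ precedes $\beta'$ contributes
\begin{equation*}
	t_\beta t_{\beta'}[e_\beta,[e_{\beta'},f]]=[t_\beta e_\beta,v_{-\beta}]=-[[e,v_{-\beta'}],v_{-\beta}],
\end{equation*}
where the last equality uses \eqref{eq ef}.
Now $[e_\theta,f]$ is a nonzero multiple of $h_\theta$, and $\bar h=-\mu(v)$.
So the second equation in \eqref{eq shear} holds for exactly one value of $s$.

Thus \eqref{eq shear} has a unique solution $u\in U$.
Since $f$, $v$, and $h$ are rational, $\sigma u$ is also a solution for every $\sigma\in\Gamma$.
Hence $u\in G(F)$.
\end{proof}

For $P=\{\beta,\beta'\}\in\mathcal P$, let $\Gamma_\beta\subseteq\Gamma_P$ be the stabilizers of $\beta$ and $P$ in $\Gamma$, and let $F_\beta\supseteq F_P$ be their fixed fields.
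Note that $\Gamma_{\beta'}=\Gamma_\beta$.
The extension $F_\beta/F_P$ is quadratic if $\beta'$ lies in the $\Gamma$-orbit of $\beta$, and is trivial otherwise.
Consider the condition
\begin{equation}\label{eq norm}
	\text{the norm }F_\beta^\times\to F_P^\times\text{ is surjective for all }\beta\in P\in\mathcal P.
\end{equation}
It always holds when $F$ is finite.
The next lemma is the only place where it is used.

\begin{lemma}\label{lem onto}
If \eqref{eq norm} holds, then every rational element of $\bar\ft$ equals $\mu(v)$ for some rational $v\in V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem span}, the summation map from the external direct sum $\bigoplus_P\ell_P$ to $\bar\ft$ is surjective, and it is $\Gamma$-equivariant.
By descent, a rational element of $\bar\ft$ can be written as $\sum_P\xi_P$, with $\xi_P\in\ell_P$ and $\sigma\xi_P=\xi_{\sigma P}$ for all $\sigma\in\Gamma$.

It is enough to find, for one pair $P=\{\beta,\beta'\}$ in each $\Gamma$-orbit, a $\Gamma_P$-fixed vector
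\begin{equation*}
	v_P\in\fg_{-\beta}\oplus\fg_{-\beta'}\quad\text{with}\quad\mu_P(v_P)=\xi_P.
\end{equation*}
Indeed, we can then put $v_{\sigma P}=\sigma v_P$ and $v=\sum_{P\in\mathcal P}v_P$.
If $\xi_P=0$, take $v_P=0$.
Otherwise, choose a nonzero $\Gamma_\beta$-fixed vector $a\in\fg_{-\beta}$.

Suppose that $\Gamma_P=\Gamma_\beta$.
Choose a nonzero $\Gamma_P$-fixed vector $b\in\fg_{-\beta'}$.
Then $\mu_P(a+b)$ is a $\Gamma_P$-fixed generator of $\ell_P$, so $\xi_P=c\,\mu_P(a+b)$ with $c\in F_P$.
Take $v_P=ca+b$.

Suppose instead that there is $\tau\in\Gamma_P\setminus\Gamma_\beta$, and put $b=\tau a$.
The vector $a+b$ is fixed by $\Gamma_P$, so again $\xi_P=c\,\mu_P(a+b)$ with $c\in F_P$.
By \eqref{eq norm}, $c=t\,\tau(t)$ for some $t\in F_\beta$.
Take $v_P=ta+\tau(t)b$.
\end{proof}

We are ready to prescribe the Cartan component.
For split tori, results of this kind are due to Brown \cite[Lemma~II]{Brown} and Gordeev \cite[Proposition~1]{Gordeev}, and for matrices to Fillmore \cite{Fillmore}.
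The proof uses an invertible corner and two unipotent conjugations: the first normalizes the entries next to the corner, and the second adjusts the diagonal.
This technique appears for $C^*$-algebras in Cui and Ma \cite[Lemma~2.1]{CM}.
In our setting the corner is a long root component, and the second adjustment is quadratic.

\begin{proposition}\label{prop prescribed}
Suppose that $T$ has a $\Gamma$-fixed long root $\theta$ satisfying \eqref{eq norm}.
Then for every $z\in\fg\setminus\fz$ and every $h\in\ft$, there exists $g\in G(F)$ with $\pi(\Ad(g)z)=h$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem corner}, we may assume that $f:=z_{-\theta}$ is nonzero.
It is rational, so the preceding lemmas apply to it.
For $u\in U$, the operator $\Ad(u)-1$ strictly raises degrees.
Hence
\begin{equation*}
	(\Ad(u)z)_{[-2]}=f,\qquad(\Ad(u)z)_{[-1]}=z_{[-1]}+(\Ad(u)f)_{[-1]}.
\end{equation*}
Apply Lemma~\ref{lem shear} to $v=-z_{[-1]}$ and to any lift of $-\mu(v)$ to $\ft$; such a lift exists by descent.
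After replacing $z$ by the resulting conjugate, we have $z_{[-2]}=f$ and $z_{[-1]}=0$.

For this new $z$ and every $u\in U$,
\begin{equation*}
	\pi(\Ad(u)z)=\pi(z)+\pi(\Ad(u)f).
\end{equation*}
By Lemma~\ref{lem onto}, there is a rational $v\in V$ with $\mu(v)=\overline{\pi(z)-h}$.
Lemma~\ref{lem shear} now gives $u\in U\cap G(F)$ with $\pi(\Ad(u)f)=h-\pi(z)$, and then $\pi(\Ad(u)z)=h$.
\end{proof}

Over a finite field, it remains to find a torus that has both a fixed long root and a rational regular element.

\begin{lemma}\label{lem torus}
Let $F=\FF_q$, and suppose that $G$ is not $\mathrm{SL}_3$ over $\FF_2$.
Then $G$ has a maximal torus $T$ defined over $F$ such that $\Gamma$ fixes a long root and $\ft$ contains a regular element.
\end{lemma}

\begin{proof}
For a maximal torus defined over $F$, the Frobenius automorphism $\mathrm{Fr}\colon c\mapsto c^q$ acts on $\Phi$ by some $\varphi\in\Aut(\Phi)$, and on $Q^\vee\otimes K$ by $\varphi\otimes\mathrm{Fr}$.
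The order $d$ of $\varphi$ in $\Aut(\Phi)/W$ is the twisting order of $G$.
By Lang's theorem, every element of the coset $W\varphi$ arises from some such torus \cite[\S3.3]{Carter}.
Moreover, elements of equal order in $\Aut(\Phi)/W$ are conjugate.
It therefore suffices to find, for each $\Phi$ and $d$,
\begin{itemize}
	\item an element $\varphi\in\Aut(\Phi)$, of order $d$ modulo $W$, that fixes a long root $\theta$;
	\item a regular element $x\in Q^\vee\otimes K$ fixed by $\varphi\otimes\mathrm{Fr}$.
\end{itemize}
In coordinates, if $\varphi\ep_i=c_i\ep_{w(i)}$ with $c_i=\pm1$, then $x$ is fixed precisely when $x_{w(i)}=c_ix_i^q$ for all $i$.
For the realizations of the exceptional root systems, see \cite[Table~1]{OV}.

For each $k\geqslant1$, let $\lambda_k$ generate a normal basis of $\FF_{q^k}$ over $F$, scaled to have trace $1$, and put
\begin{equation*}
	\mathbf a_k=(\lambda_k,\lambda_k^q,\dots,\lambda_k^{q^{k-1}}).
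\end{equation*}
The entries of $\mathbf a_k$ have degree $k$ over $F$, are linearly independent over $F$, and sum to $1$.
Hence
\begin{equation}\label{eq normal}
	\sum_{i=0}^{k-1}c_i\lambda_k^{q^i}\in F\ \Longleftrightarrow\ c_0=\dots=c_{k-1}\qquad(c_i\in F).
\end{equation}
Also choose $\eta\in\FF_{q^2}^\times$ with $\eta^q=-\eta$.

\smallskip
$(1)$ \emph{Type $A_{n-1}$, $d=1$.}
Take $\theta=\ep_1-\ep_2$.
For $n=2$, where $p$ is odd, take $x=(1,-1)$.
For $n=3$, take $x=(0,1,-1)$ if $p$ is odd, and $x=(1,c,1+c)$ with $c\in F\setminus\FF_2$ if $p=2$.
For $n\geqslant4$, take $x=(0,-1,\mathbf a_{n-2})$.
In each case the entries are distinct and sum to zero.
Let $\varphi$ be the permutation that $\mathrm{Fr}$ induces on them.

\smallskip
$(2)$ \emph{Type $A_{n-1}$, $d=2$, $n\geqslant3$.}
Put
\begin{equation*}
	y=(\mathbf a_2,-\mathbf a_{n-2})\quad(n\ne4),\qquad y=(\mathbf a_2,0,-1)\quad(n=4).
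\end{equation*}
The entries of $y$ are distinct and sum to zero.
The permutation $w$ that $\mathrm{Fr}$ induces on them interchanges $1$ and $2$.
Take $\varphi=-w$, $\theta=\ep_1-\ep_2$, and $x=\eta y$.

\smallskip
$(3)$ \emph{Types $B_n$, $C_n$, $D_n$, $p$ odd, $d\leqslant2$.}
Here $Q^\vee\otimes K=K^n$.
For $C_n$, take $\theta=2\ep_1$ and
\begin{equation*}
	x=(1,\eta)\quad(n=2),\qquad x=(1,\mathbf a_{n-1})\quad(n\geqslant3).
\end{equation*}
For $B_n$ with $n\geqslant3$, take $\theta=\ep_1+\ep_2$ and
\begin{equation*}
	x=(\mathbf a_2,\mathbf a_{n-2})\quad(n\ne4),\qquad x=(\mathbf a_2,1,\eta)\quad(n=4).
\end{equation*}
The entries are nonzero, and $x_i\ne\pm x_j$ for $i\ne j$.
Within one block $\mathbf a_k$, this follows from linear independence.
Between blocks it follows by comparing degrees, except for $\mathbf a_2$ and $\eta$, where we compare traces.
Let $\varphi$ be the signed permutation induced by $\mathrm{Fr}$.

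For $D_n$ with $n\geqslant4$, append a zero to the vector chosen for $B_{n-1}$, keep $\theta$, and extend $\varphi$ by $\ep_n\mapsto\pm\ep_n$.
One sign gives $d=1$, and the other gives $d=2$.

\smallskip
$(4)$ \emph{Type $D_n$, $p=2$, $d\leqslant2$.}
Let $y$ and $w$ be as in $(2)$, and take $\theta=\ep_1+\ep_2$.
Let $\varphi=w$ if $d=1$, and let $\varphi$ be $w$ followed by the sign change of $\ep_n$ if $d=2$.
The inclusion $Q^\vee\subseteq\mathbb Z^n$ induces an equivariant map from $Q^\vee\otimes K$ onto the hyperplane of vectors in $K^n$ with sum zero.
Sign changes act trivially on $K^n$, so $y$ is fixed by $\varphi\otimes\mathrm{Fr}$.
By descent, $y$ lifts to a fixed element $x\in Q^\vee\otimes K$.
The values of the roots on $x$ are the nonzero elements $y_i+y_j$, $i\ne j$.

\smallskip
$(5)$ \emph{Type $D_4$, $d=3$.}
Let $\alpha_0$ be the central simple root and let $\alpha_1,\alpha_2,\alpha_3$ be the others.
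Let $\tau$ be a diagram automorphism of order $3$, and take
\begin{equation*}
	\varphi=\tau s_{\alpha_1}s_{\alpha_2}s_{\alpha_3},\qquad\theta=2\alpha_0+\alpha_1+\alpha_2+\alpha_3.
\end{equation*}
Then $\varphi\theta=\theta$.
Put $h=h_{\alpha_1}+h_{\alpha_2}+h_{\alpha_3}$, $c=\lambda_2$, and $x=h_{\alpha_0}+ch$.
Since $\varphi h_{\alpha_0}=h_{\alpha_0}+h$, $\varphi h=-h$, and $1-c^q=c$, the element $x$ is fixed.
The positive roots take on $x$ the values
\begin{equation*}
	2c-1,\quad2-3c,\quad1-c,\quad c,\quad3c-1,\quad1.
\end{equation*}
As $c\notin F$, none of these is zero in any characteristic.

\smallskip
$(6)$ \emph{Type $G_2$.}
The long roots are $\ep_i-\ep_j$ and the short roots are $\pm\ep_i$, where $\ep_1+\ep_2+\ep_3=0$.
Take $\varphi$, $\theta$, and $x$ from $(2)$ with $n=3$.
Then $\varphi\in W$, and $x$ is regular because its entries are distinct and nonzero.

\smallskip
$(7)$ \emph{Type $F_4$.}
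Here $p$ is odd.
After rescaling, we may take the long roots to be $\pm2\ep_i$ and $\pm\ep_1\pm\ep_2\pm\ep_3\pm\ep_4$, and the short roots to be $\pm\ep_i\pm\ep_j$.
Then $Q^\vee\otimes K=K^4$.
Since $\FF_{q^3}$ has $q^2$ elements of trace zero, one of them, say $\nu_1$, lies outside $F$.
Put $\nu_2=\nu_1^q$ and $\nu_3=\nu_2^q$.
Take $x=(1,\nu_1,\nu_2,\nu_3)$ and $\theta=2\ep_1$, and let $\varphi$ permute $\ep_2,\ep_3,\ep_4$ cyclically.
Up to sign, the values of the roots on $x$ are
\begin{equation*}
	1,\quad2,\quad\nu_i,\quad2\nu_i,\quad1\pm\nu_i,\quad1\pm2\nu_i,\quad\nu_i-\nu_j\ \ (i\ne j),
\end{equation*}
and all are nonzero.

\smallskip
$(8)$ \emph{Types $E_7$ and $E_8$.}
Let $n=8$ for $E_7$ and $n=9$ for $E_8$, and let $\ep_1+\dots+\ep_n=0$.
The roots $\ep_i-\ep_j$ form a subsystem $A_{n-1}$.
The other roots of $E_7$ are the sums of four distinct $\ep_i$.
The other roots of $E_8$ are the sums of three distinct $\ep_i$ and their negatives.
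Take $\varphi$ and $\theta$ from $(1)$, and let $x$ be the image in $Q^\vee\otimes K$ of the vector $(0,-1,\mathbf a_{n-2})$.
No root of $A_{n-1}$ vanishes on $x$.
The value of any other root involves some, but not all, of the entries of $\mathbf a_{n-2}$, each with the same coefficient $\pm1$.
By \eqref{eq normal}, it lies outside $F$.

\smallskip
$(9)$ \emph{Type $E_6$.}
The roots are $\pm\theta$, $\ep_i-\ep_j$, and $\ep_i+\ep_j+\ep_k\pm\theta/2$, with distinct indices in $\{1,\dots,6\}$.
Here $\ep_1+\dots+\ep_6=0$, and $\theta$ is orthogonal to all $\ep_i$.
Let $y$ be the image of $(\mathbf a_5,-1)$ in $Q^\vee\otimes K$ under the inclusion of the subsystem $A_5$, and let $w$ be the corresponding $5$-cycle.
Then $\theta(y)=0$.
By \eqref{eq normal}, every root $\alpha\ne\pm\theta$ satisfies $\alpha(y)\in\FF_{q^5}\setminus F$, and so $\alpha(y)\notin\FF_{q^2}$.

If $d=1$, put $\varphi=w$ and $y'=y$.
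If $d=2$, put $\varphi=-s_\theta w$ and $y'=\eta y$; recall that $-1\notin W$.
In both cases $\varphi\theta=\theta$, $\varphi^2=w^2$, and $y'$ is fixed by $\varphi\otimes\mathrm{Fr}$.

Next let $b=h_\theta$ if $p$ is odd.
If $p=2$, let $b=\sum_{i=0}^4w^ih_\beta$ for some $\beta\in\Phi_1$.
Then $b\in Q^\vee\otimes\FF_p$ is fixed by $w$, and $\theta(b)$ equals $2$ or $5$, respectively, so it is nonzero.
The element
\begin{equation*}
	x_0=\lambda_2b+\lambda_2^q\,\varphi b
\end{equation*}
is fixed by $\varphi\otimes\mathrm{Fr}$.
All roots take values in $\FF_{q^2}$ on $x_0$, and $\theta(x_0)=\theta(b)\ne0$.
Take $x=x_0+y'$.
Then $\theta(x)\ne0$, and $\alpha(x)\notin\FF_{q^2}$ for every root $\alpha\ne\pm\theta$.

\smallskip
These cases exhaust the non-special groups other than $\mathrm{SL}_3$ over $\FF_2$.
\end{proof}

The one group excluded from Lemma~\ref{lem torus} can be handled by a matrix calculation.

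\begin{lemma}\label{lem sl3}
Let $G=\mathrm{SL}_3$ over $\FF_2$.
Then there is a maximal torus $T$ defined over $\FF_2$ such that $\ft$ contains a regular element and every nonzero $z\in\fg$ is conjugate under $G(\FF_2)$ to an element of $\fm$.
\end{lemma}

\begin{proof}
Let $C\in M_2(\FF_2)$ have characteristic polynomial $t^2+t+1$, and put $x=\diag(C,1)$.
This matrix has trace zero and three distinct eigenvalues.
Its centralizer in $G$ is therefore a maximal torus $T$, and $x\in\ft$ is regular.
The space $\fm$ consists of the matrices that are orthogonal, under the trace form, to
\begin{equation*}
	\diag(I_2,0),\qquad\diag(C,0),\qquad\diag(0,0,1).
\end{equation*}

Write $z=\begin{pmatrix}A&*\\r&*\end{pmatrix}$, with $A\in M_2(\FF_2)$ and $r$ a row vector.
The lower left block is a sum of root spaces of $T$, so by Lemma~\ref{lem corner} we may assume that $r\ne0$.
Since $C$ has no eigenvalue in $\FF_2$, the rows $r$ and $rC$ are linearly independent.
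Choose a column $c$ with $rc=-\tr A$ and $rCc=-\tr(AC)$.
Conjugation by $\begin{pmatrix}I_2&c\\0&1\end{pmatrix}$ replaces $A$ by $A+cr$, which is orthogonal to $I_2$ and to $C$.
The last diagonal entry then vanishes as well, because $\tr z=0$.
So the conjugate lies in $\fm$.
\end{proof}

Both theorems now follow by inverting $\ad x$ on $\fm$.

\begin{proof}[Proof of Theorem~\ref{thm finite}]
We claim that there is a maximal torus $T$ defined over $F$, with a regular element $x\in\ft$, such that every $z\in\fg\setminus\fz$ is conjugate under $G(F)$ to an element of $\fm$.
For $\mathrm{SL}_3$ over $\FF_2$, this is Lemma~\ref{lem sl3}.
For the other groups, take $T$ from Lemma~\ref{lem torus}.
Norm maps between finite fields are surjective, so Proposition~\ref{prop prescribed} with $h=0$ proves the claim.

The operator $\ad x$ acts on $\fg_\alpha$ as the nonzero scalar $\alpha(x)$.
It is thus bijective on $\fm_K$, and hence on $\fm$.
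Consequently $\fm\subseteq(\ad x)^k(\fg)$ for all $k\geqslant1$, which proves the second assertion.
In particular, if $z$ is noncentral, then $\Ad(g)z=[x,y]$ for some $g\in G(F)$ and $y\in\fm$, and
\begin{equation*}
	z=[\Ad(g^{-1})x,\Ad(g^{-1})y].
\end{equation*}
Finally, $G$ is quasi-split by Lang's theorem, so the central elements are brackets by Lemma~\ref{lem center}.
\end{proof}

Over an infinite field, a torus in a rational Borel subgroup replaces the tori of Lemma~\ref{lem torus}.

\begin{proof}[Proof of Theorem~\ref{thm infinite}]
Choose $T$ inside a Borel subgroup defined over $F$, and let $\theta$ be the highest root.
Then $\Gamma$ acts on $\Phi$ by diagram automorphisms, so it fixes $\theta$ and preserves heights.

We first check \eqref{eq norm}.
Suppose that $\beta\in\Phi_1$ and $\beta'$ lie in the same $\Gamma$-orbit.
They have equal heights, so the height of $\theta=\beta+\beta'$ is even.
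The Coxeter number is then odd, which forces $\Phi$ to have type $A_{2n}$.
Since $\beta\ne\beta'$, the action of $\Gamma$ is nontrivial, and $G$ has type ${}^2A_{2n}$.
In this case $F_P=F$, and $F_\beta$ is the quadratic extension splitting $G$.
Its norm map is surjective by hypothesis.

Next, every root $\alpha$ is a nonzero linear form on $\ft_K$.
If $p\ne2$, this follows from $\alpha(h_\alpha)=2$.
If $p=2$, then $\Phi$ is either simply laced of rank at least two or of type $G_2$, and so $\langle\alpha,\gamma^\vee\rangle=1$ for some root $\gamma$.
Since $F$ is infinite, the product of the roots does not vanish identically on $\ft$.
Thus $\ft$ contains a regular element $x$.

By Proposition~\ref{prop prescribed}, every noncentral element of $\fg$ is conjugate under $G(F)$ to an element of $\fm$.
The bijectivity of $\ad x$ on $\fm$, together with Lemma~\ref{lem center}, gives both conclusions, as in the proof of Theorem~\ref{thm finite}.
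\end{proof}

\end{document}
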